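\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fA}{\mathfrak A}
\newcommand{\La}{\Lambda}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Ran}{\operatorname{Ran}}

\title[Validity of singular amplitude equations]{Bounded-time validity of the singular amplitude equations for convective Turing bifurcation with conservation laws}
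\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wheeler and Zumbrun derived singular amplitude equations for convective Turing bifurcation with conservation laws, justified them for periodic patterns and their spectra, and left open their validity for general solutions over times of order $\e^{-2}$. We settle this problem for parabolic systems with any number of conservation laws. The approximation is valid if and only if the singular terms form a hyperbolic first-order system. In that case it describes slowly modulated data with error $O(\e^2)$. It also describes every solution whose data have size $\e$ and small local mean, without localization or preparation. For such data the error is generically $O(\e(1+t)^{-1/2}+\e^2|\log\e|)$, and the logarithm cannot be removed. As a consequence we justify the Darcy limit in the fully coupled case.
\end{abstract}

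\maketitle
\tableofcontents

\section{Introduction}
In this paper, we determine when the singular amplitude equations of Wheeler and Zumbrun \cite{WZ1} describe the small solutions of a system with conservation laws near a convective Turing bifurcation, over the natural time scale of the instability.

\subsection{Singular amplitude equations}
Consider a system
\begin{equation}\label{pde}
u_t=Lu+N(u,\mu),\qquad x\in\R,\quad u\in\R^n,
\end{equation}
whose zero solution loses stability at $\mu=0$ through a mode $e^{i(k_*x+\omega_*t)}r$ with $k_*>0$. Conservation laws supply further neutral modes at wave number zero. Multiscale expansion gives formal solutions
\begin{equation}\label{formal}
\begin{gathered}
u\approx\e\big(A(X,T)e^{i\xi}r+c.c.\big)+\e^2B(X,T)+\cdots,\\
\mu=\e^2,\quad \xi=k_*x+\omega_*t,\quad X=\e(x+\nu t),\quad T=\e^2t,
\end{gathered}
\end{equation}
where $-\nu$ is the group velocity. The complex amplitude $A$ and the real vector $B$ of mean modes solve
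\begin{equation}\label{amp}
\begin{aligned}
A_T&=aA_{XX}+bA+c|A|^2A+(dB)A,\\
B_T&=e_BB_{XX}+\e^{-1}(fB+h|A|^2)_X+\p_X\Re(gA\bar A_X).
\end{aligned}
\end{equation}
Under reflection symmetry $f$ and $h$ vanish, and one recovers the system of Matthews and Cox \cite{MC}. The singular term was first found by H\"acker, Schneider, and Zimmermann \cite{HSZ}. The main result of \cite{WZ1} is that \eqref{amp} governs the general convective case, in two senses: it follows from formal expansion, and it agrees with Lyapunov--Schmidt reduction for periodic patterns and their low-frequency spectra. These spectra are studied further in \cite{WZ2}.

\subsection{Rigorous justification}
Without conservation laws, the Ginzburg--Landau equation is known to be valid for $t\lesssim\e^{-2}$ \cite{CE,vH,S1}, also for quasilinear systems \cite{BS1,BS2}. Moreover, arbitrary data of size $\e$ evolve into modulated form \cite{E}. Approximation and attractivity results for particular systems with a conservation law are given in \cite{SZ,DKSZ}, and for a long-wave Hopf bifurcation in \cite{GLSZ}.

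For singular convection the closest result is that of \cite{HSZ}. As discussed in \cite{WZ1,WZ2}, it concerns the decoupled case $d=0$ and localized data, prepared so that $B$ is slaved to $A$. Bounded-time validity of the full system \eqref{amp} is posed as an open problem in \cite[\S1.4]{WZ1}, and the extension of \cite{HSZ} to $d\ne0$ is posed in \cite{WZ2}.

\subsection{Main results}
Our goals are to decide for which systems \eqref{amp} is valid, and for which data. Put $\rho=|A|^2$. The terms of order $\e^{-1}$ in \eqref{amp} form the first-order system $(B,\rho)_T=\e^{-1}\cF(B,\rho)_X$, whose speeds are automatically real. The deciding condition is its hyperbolicity:
\begin{equation}\label{H}\tag{H}
\cF:=\begin{pmatrix}f&h\\0&0\end{pmatrix}\quad\text{is diagonalizable}.
\end{equation}
Equivalently, $f$ is diagonalizable and $h\in\Ran f$. This holds generically, and also in the reflection-symmetric and compatible cases of \cite{WZ1}. For one conservation law it says that $f\ne0$ or $h=0$. All values of $(f,h)$ occur, for example for
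\[
u_t=-(1+\p_x^2)^2u+\mu u+uv-u^3,\qquad v_t=-v_{xxxx}+v_{xx}+fv_x+\tfrac h2(u^2)_x .
\]

Our first main result is that \emph{the approximation is valid if and only if \eqref{H} holds}. Under \eqref{H}, every solution of \eqref{amp} with smooth bounded data approximates a solution of \eqref{pde}, on any fixed $T$-interval on which $A$ stays bounded. The error is $O(\e^2)$, and $O(\e^3)$ in the mean modes (Theorem \ref{t:mod}). If \eqref{H} fails, there are modulated data whose solutions leave the form \eqref{formal} by time $\e^{-4/3}$ (Theorem \ref{t:nec}).

Our second main result is that, under \eqref{H}, \emph{the data need not be modulated at all}. Let $u_0$ satisfy
\begin{equation}\label{data}
\|u_0\|_{C^{s'}}\le R\e,\qquad \Big|\int_I\Pi_0u_0\,dx\Big|\le R\e\quad\text{for all intervals with }|I|\le1/\e .
\end{equation}
Here $\Pi_0$ projects onto the conserved components and $s'$ is a fixed integer. The second condition makes means over the length $1/\e$ of size $\e^2$. Some such condition is needed, since a constant mean of size $\e$ is conserved. Theorem \ref{t:all} gives
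\begin{equation}\label{error}
\big\|u-\e(Ae^{i\xi}r+c.c.)\big\|_{L^\infty}\le C\Big(\frac{\e}{\sqrt{1+t}}+\e^2|\log\e|^\gamma\Big),\qquad 0\le t\le T_0/\e^2,
\end{equation}
where $(A,B)$ solves \eqref{amp} with data filtered from $u_0$. It also shows that $B$ approximates the mean modes. Here $\gamma=1$ if $\det f\ne0$ or $h=0$, hence always for one conservation law, and $\gamma=2$ otherwise.

\emph{The logarithm is necessary whenever $h\ne0$} (Proposition \ref{p:log}). A rapidly travelling mean mode can meet the decay of $A$ at one length scale after another, and grow to size $\e^2|\log\e|$. Thus attractivity in the classical form, with mean modes of size $\e^2$, is false in the convective case.

Finally, for $\det f\ne0$ we prove convergence to the Darcy model for localized and almost periodic data, with $d$ arbitrary (Theorem \ref{t:darcy}). This answers \cite[Question 3]{WZ1} and the question from \cite{WZ2} mentioned above.

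\medskip
We use the mode filters of Schneider \cite{S1}. As in \cite{BH}, we show that the filtered true solution nearly solves the amplitude equations. For modulated data, the singularity is removed by the variable $B+f^{-1}h|A|^2$, used in \cite[\S4.1]{WZ1} and related to the slaving in \cite{HSZ}. For general data this variable is not uniformly bounded. We pass instead to a potential $\Psi$ for the conservation law, which is bounded and has small gradient, and we remove the coupling by the factor $e^{-d\Psi}$. Integrated variables and gauge transformations are familiar from shock stability \cite{G} and dispersive equations \cite{HO}.

\subsection{Discussion and open problems}
Parabolicity enters only through a continuation criterion, Hypothesis \ref{h3}, which permits a loss of derivatives. We expect that it holds also for the partially parabolic models of biomorphology, but we verify it here only in the parabolic case. We do not know whether $\gamma=2$ can be lowered to $1$ in the nongeneric case $\det f=0$, $h\ne0$. When $f=0\neq h$, formal scaling suggests a different regime with waves of amplitude $\e^{3/2}$, which would be interesting to study.

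\section{Preliminaries}
We write $\|\cdot\|$ for the supremum norm in space. The space $C^j$, with norm $\|\cdot\|_j$, consists of functions whose derivatives up to order $j$ are bounded and uniformly continuous. Norms of $u$ are taken in $x$, and norms of amplitudes in $X$. Unless stated otherwise, $O(\cdot)$ refers to $\|\cdot\|$. We put
\[
D=-i\p,\qquad \ell=|\log\e|,\qquad \alpha(T)=(T+\e^2)^{-1/2}.
\]

Let $L=\sum_{j=0}^mL_j\p_x^j$ have real matrix coefficients and symbol $S(k)=\sum(ik)^jL_j$. Let $N$ be a smooth function of $(u,\dots,\p_x^mu,\mu)$ with $N(0,\mu)=0$ and $D_uN(0,0)=0$. Thus $N$ contains the $\mu$-dependent linear terms.

\begin{hypothesis}[Conservation]\label{h1}
Zero is a semisimple eigenvalue of $L_0$, with projection $\Pi_0$ and real eigenspace $V$. Moreover $\Pi_0N=\p_xG$, where $G$ is a smooth $V$-valued function of $(u,\dots,\p_x^{m-1}u,\mu)$ with $G(0,\mu)=0$ and $D_uG(0,0)=0$.
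\end{hypothesis}

\begin{hypothesis}[Turing spectrum]\label{h2}
For some $\theta>0$ and all real $k$,
\[
\Re\spec S(k)\le-\theta\min\{1,k^2,(|k|-k_*)^2\}.
\]
The only imaginary eigenvalue of $S(0)$ is $0$. The only imaginary eigenvalue of $S(k_*)$ is $i\omega_*$, and it is simple.
\end{hypothesis}

Put $j_0=2mn+2$ and $s=3m+2j_0$.

\begin{hypothesis}[Continuation]\label{h3}
There are $s'\ge s$ and $\delta_0,C>0$ such that, if $|\mu|+\|u_0\|_{s'}\le\delta_0$, then \eqref{pde} has a solution $u\in C([0,t_*);C^s)$ with data $u_0$, satisfying
\[
\|u(t)\|_s\le C\Big(\|u_0\|_{s'}+\sup_{t'\le t}\|u(t')\|\Big),
\]
and with $t_*=\infty$ unless $\sup_{t<t_*}\|u(t)\|\ge\delta_0$.
\end{hypothesis}

These hypotheses are assumed from Section \ref{s:filter} on. The third holds for all parabolic systems, including fully nonlinear ones (Proposition \ref{p:par}). No sign conditions on $b$ or $c$ are needed.

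\subsection{The coefficients}
Near $k_*$, let $\lambda(k)$ be the critical eigenvalue, with smooth right and left eigenvectors $r_1(k),l_1(k)$, $l_1r_1=1$. Put $r=r_1(k_*)$, $l=l_1(k_*)$ and $P_1=r_1l_1$. By Hypothesis \ref{h2},
\[
\lambda(k_*+k)=i\omega_*+i\nu k-a(k)k^2,\qquad \nu\in\R,\quad a:=a(0),\quad\Re a\ge\theta .
\]
Near $0$, factor the total projection onto the small eigenvalues as $P_0=r_0l_0$. Here $l_0r_0$ is the identity on the complexification of $V$, $l_0(0)=\Pi_0$, and $r_0,l_0$ are smooth and are conjugated by $k\to-k$. Write
\[
l_0Sr_0=ik(f+\nu)-k^2e_B(k),\qquad l_0(k)=\Pi_0+ik\,l^\flat(k),\qquad e_B:=e_B(0).
\]
Then $f=\Pi_0L_1|_V-\nu$. Letting $k\to0^\pm$ in Hypothesis \ref{h2} shows that $f$ has real eigenvalues.

Suppose $f=\sum f_j\pi_j$ is diagonalizable, with eigenprojections $\pi_j$. Let $\pi_j(k)$ be the corresponding total projections of $f+ike_B(k)$. We change basis by $\sum\pi_j(k)\pi_j$, as is standard \cite{K,MP}. Then $e_B(k)$ commutes with $f$, and Hypothesis \ref{h2} gives $\Re\spec e_B\ge\theta$.

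Expand $N=\mu Q_1u+Q_2(u,u)+Q_3(u,u,u)+\cdots$ in symmetric forms with symbols $Q_j(k_1,\dots,k_j)$. Define $G_j$ likewise. Set
\begin{gather*}
\psi_0=-2(L_0-\Pi_0)^{-1}Q_2(k_*,-k_*)(r,\bar r),\qquad\psi_1=-ir_1'(k_*),\\
\psi_2=(2i\omega_*-S(2k_*))^{-1}Q_2(k_*,k_*)(r,r),\qquad b=lQ_1(k_*)r,\qquad dB=2lQ_2(k_*,0)(r,B),\\
c=l\big[2Q_2(k_*,0)(r,\psi_0)+2Q_2(-k_*,2k_*)(\bar r,\psi_2)+3Q_3(k_*,k_*,-k_*)(r,r,\bar r)\big],\\
H(k_1,k_2)=2\big[G_2+l^\flat(k_1+k_2)Q_2\big](k_*+k_1,-k_*+k_2)\big(r_1(k_*+k_1),\overline{r_1(k_*-k_2)}\big),
\end{gather*}
and $h=H(0,0)$, $g=-2i\p_2H(0,0)$. Conservation gives $\Pi_0Q_2(k,-k)=0$, so $\Pi_0\psi_0=0$. Since $\overline{H(k_1,k_2)}=H(-k_2,-k_1)$, the vector $h$ is real and $\bar g=-2i\p_1H(0,0)$. The second-order Ansatz is
\begin{equation}\label{ansatz}
\begin{aligned}
U^\e(A,B)&=\big((\e Ar+\e^2A_X\psi_1)e^{i\xi}+c.c.\big)+\e^2\big(B+z_2(A)\big),\\
z_2(A)&=|A|^2\psi_0+(A^2e^{2i\xi}\psi_2+c.c.).
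\end{aligned}
\end{equation}
Our $A$ is half of that in \cite{WZ1}. The coefficients $e_B$ and $g$ depend on the choice of bases; see Remark \ref{r:norm}.

\subsection{Linear estimates}
Fix a small $\kappa<k_*/10$ and an even smooth cutoff $\chi$, supported in $[-\kappa,\kappa]$ and equal to $1$ near $0$. Modify $a(k)$ and $e_B(k)$ for $|k|>\kappa$, by convex interpolation, so that they equal $a$ and $e_B$ for $|k|\ge2\kappa$. Put
\[
\La_1=a(\e D)\p_X^2,\qquad\La_0=\e^{-1}f\p_X+e_B(\e D)\p_X^2,\qquad \cI_j\phi=\int_0^Te^{(T-T')\La_j}\phi(T')\,dT'.
\]
The \emph{frozen} operators $\La_j^\circ$, $\cI_j^\circ$ have $a,e_B$ in place of $a(\e D),e_B(\e D)$. With $P_{-1}(k)=\overline{P_1(-k)}$, let
\[
E_s(k)=I-\sum_{|j|\le1}\chi(k-jk_*)P_j(k),\qquad \tilde S(k)=S(k)-\sum_{|j|\le1}\chi_1(k-jk_*)P_j(k),
\]
where $\chi_1\ge0$ is an even cutoff supported in $\{\chi=1\}$ with $\chi_1(0)=1$. Then $SE_s=\tilde SE_s$, and $\Re\spec\tilde S(k)$ is negative uniformly in $k$.

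\begin{lemma}\label{l:mult}
(i) A multiplier $\fm(\e D)$ has norm at most $C\|\fm\|_{H^1}$ on $L^\infty$, uniformly in $\e$.

(ii) Let $\fm\in C_c^\infty(\R^j)$. The multilinear expression $\fm(\e D)(\phi_1,\dots,\phi_j)$ differs from the one given by the Taylor polynomial of $\fm$ at $0$ of degree $q-1$ by at most $C\e^q\sum_{q_1+\dots+q_j=q}\prod\|\p^{q_i}\phi_i\|$.
\end{lemma}

\begin{proof}
The expression equals $\int\check\fm(y)\prod\phi_i(X-\e y_i)\,dy$. For (i) use $\|\check\fm\|_{L^1}\le C\|\fm\|_{H^1}$. For (ii) apply Taylor's formula under the integral.
\end{proof}

Call $\phi(X)$ \emph{band-limited} if its Fourier support lies in $[-4\kappa/\e,4\kappa/\e]$. Then $\e\|\phi_X\|\le C\|\phi\|$. On such functions any smooth symbol may be cut off, so (ii) applies.

\begin{lemma}\label{l:semi}
For some $\theta'>0$, $\|e^{t\tilde S(D)}\phi\|_j\le Ce^{-\theta't}\|\phi\|_{j+j_0}$. If $f$ is diagonalizable, then for $\La=\La_0,\La_1$ and all $T>0$, as operators on $L^\infty$,
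\begin{equation}\label{semi}
\|\p_X^je^{T\La}\|\le CT^{-j/2},\qquad \|\p_X^j(e^{T\La}-e^{T\La^\circ})\|\le C\e\alpha^{j+1}.
\end{equation}
The first bound holds also for $\La^\circ$, and implies
\begin{equation}\label{semi2}
\|\p_X^2e^{T\La}\phi\|\le CT^{-1/2}\alpha\,(\|\phi\|+\e\|\phi_X\|).
\end{equation}
\end{lemma}

\begin{proof}
Schur triangularization gives $|e^{t\tilde S(k)}|\le C(1+t\langle k\rangle^m)^{n-1}e^{-3\theta't}$. By Duhamel's formula, $e^{t\tilde S}$ and its $k$-derivative are therefore $O(\langle k\rangle^{2mn}e^{-\theta't})$. Apply Lemma \ref{l:mult}(i) to $\langle k\rangle^{-j_0}e^{t\tilde S}$.

The group $e^{Tf\p_X/\e}$ is a finite sum of projected translations and commutes with $e_B(\e D)$. So it suffices to treat $e_B(\e D)\p_X^2$; the case of $\La_1$ is the same. The matrices $e_B(k)$ range over a compact set, with $\Re\spec e_B(k)\ge\theta/2$ if $\kappa$ is small. After rescaling, the symbol is $T^{-j/2}(i\zeta)^j\exp(-\zeta^2e_B(\eta\zeta))$ with $\eta=\e/\sqrt T$. Since $ke_B'(k)$ is bounded, its $H^1$ norm is $O(T^{-j/2})$. For $\eta\le1$, its difference from the frozen symbol is $O(\eta T^{-j/2})$ in $H^1$. For $\eta\ge1$, write the difference as $\e^{-j}(ik)^j(e^{-tk^2e_B(k)}-e^{-tk^2e_B})$ with $t=T/\e^2\le1$. This has fixed compact support and is $O(\e^{-j})$ in $H^1$.
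\end{proof}

\begin{proposition}\label{p:par}
If Hypothesis \ref{h2} holds, $m$ is even and $\Re\spec(i^mL_m)<0$, then Hypothesis \ref{h3} holds with $s'=s+1$.
\end{proposition}

\begin{proof}
We have $\Re\spec(S(k)-1)\le-c_0(1+|k|^m)$ for some $c_0>0$. By rescaling and Lemma \ref{l:mult}(i), $e^{t(L-1)}$ has norm $O(\exp(-c_12^{jm}t))$, $c_1>0$, on the $j$th Littlewood--Paley block. Write $|\cdot|_q$ for the norm of $L^\infty_tB^q_{\infty,\infty}$ on a time interval, and take $q=s+\frac12$. It follows that solutions of $u_t=(L-1)u+\phi$ satisfy $|u|_q\le C(\|u_0\|_{B^q_{\infty,\infty}}+|\phi|_{q-m})$, with $C$ independent of the interval.

The same bound holds for $u_t=Lu+\phi$ on $[0,1]$. On a ball of radius $\delta$, the map $N:B^q_{\infty,\infty}\to B^{q-m}_{\infty,\infty}$ has Lipschitz constant $O(\delta+|\mu|)$. Contraction thus gives a unique small solution on $[0,1]$ for small data. It is continuous into $C^s$ by interpolation. Now take $\phi=u+N$ and interpolate $|u|_{q-m}$ between $|u|_q$ and $\sup\|u\|$. This gives $|u|_q\le C(\|u_0\|_{s+1}+\sup\|u\|)$ while $|u|_q$ is small. Hence the construction can be repeated as long as $\|u\|$ stays small.
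\end{proof}

We write $x*y=\int_0^Tx(T-T')y(T')\,dT'$. We often use the singular Gronwall inequality \cite[Lemma 7.1.1]{He}: on a bounded interval, for nonnegative integrable $x$ and $y$, the bound $x\le y+CT^{-1/2}*x$ implies $x\le y+C'T^{-1/2}*y$.

\section{Mode filtering}\label{s:filter}
This section does not use \eqref{H}. Given a solution $u$ of \eqref{pde} with $\mu=\e^2$, define its band-limited amplitudes by
\[
\e A^u(X,T)e^{i\xi}=\chi(D-k_*)l_1(D)u,\qquad \e^2B^u(X,T)=\chi(D)l_0(D)u .
\]
Then $u=\e v+\e^2w+z$, where $v=r_1(D)(A^ue^{i\xi})+c.c.$, $w=r_0(D)B^u$ and $z=E_s(D)u$. These satisfy exactly
\begin{equation}\label{filtered}
\begin{gathered}
A^u_T=\La_1A^u+\e^{-3}e^{-i\xi}\chi(D-k_*)l_1(D)N,\\
B^u_T=\La_0B^u+\e^{-3}\p_X\chi(D)\big(G+l^\flat(D)N\big),\qquad z_t=\tilde S(D)z+E_s(D)N .
\end{gathered}
\end{equation}
We compare \eqref{filtered} with the perturbed amplitude system
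\begin{equation}\label{pert}
\begin{aligned}
A_T&=\La_1A+(b+c\rho+dB)A+\cR_0+\p_X\cR_1,\qquad\rho=|A|^2,\\
B_T&=\La_0B+\p_X\big(\e^{-1}h\rho+\Re(gA\bar A_X)+\cR_2\big).
\end{aligned}
\end{equation}

\begin{proposition}\label{p:res}
Let $K^{-1}\le\hat\alpha\le\hat\sigma\le K/\e$ be functions of $t$, each satisfying $\phi(t')\le(1+t-t')\phi(t)$ for $t'\le t$. Suppose that on an interval $[0,t_1]$
\[
\|u\|_s\le K\e,\qquad\|A^u_X\|\le K\hat\alpha,\qquad\|B^u\|\le K\hat\sigma,
\]
and that $\|z-\e^2z_2(A^u)\|_s\le K\e^3\hat\alpha^2$ at $t=0$. Then $\|z\|\lesssim\e^2\hat\alpha$, and $(A^u,B^u)$ solves \eqref{pert} with band-limited residuals satisfying
\begin{gather*}
\|\cR_0\|\lesssim\e\hat\alpha\hat\sigma,\qquad\|\cR_1\|\lesssim\e\hat\sigma,\qquad
\|\p_X\cR_1\|\lesssim\e(\hat\alpha\hat\sigma+\|B^u_X\|),\qquad
\|\cR_2\|\lesssim\e(\hat\sigma^2+\|A^u_{XX}\|).
\end{gather*}
The constants depend only on $K$.
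\end{proposition}

\begin{proof}
We drop the superscript $u$. Note that $A=O(1)$. Convolution with $e^{-\theta't}$ preserves bounds by products of the weights. Initially $\|z\|_s\lesssim\e^2\hat\alpha$, and $\|N\|_{s-m}\lesssim\e^2$ throughout. So Lemma \ref{l:semi} gives $\|z\|_{s-m-j_0}\lesssim\e^2\hat\alpha$. Hence $u-\e v=O(\e^2\hat\sigma)$ in that norm, and
\[
N=\e^2Q_2(v,v)+O(\e^3\hat\sigma)\quad\text{in }C^{m+j_0}.
\]
The Fourier support of $Q_2(v,v)$ lies near $0$ and $\pm2k_*$, so the filter at $k_*$ annihilates it. Thus $\|A_T\|\lesssim\hat\alpha/\e+\hat\sigma$. By Lemma \ref{l:mult}(ii) and the definitions of $\psi_0,\psi_2$,
\[
(\p_t-\tilde S(D))z_2-E_s(D)Q_2(v,v)=O(\e\|A_X\|+\e^2\|A_T\|)=O(\e\hat\sigma).
\]
This holds in every $C^j$, because the Fourier support is compact. A second use of Lemma \ref{l:semi} gives $\|z-\e^2z_2\|_m\lesssim\e^3\hat\alpha\hat\sigma$. Therefore
\begin{equation}\label{Nexp}
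N=\e^2Q_2(v,v)+\e^3\big[Q_1v+2Q_2(v,w+z_2)+Q_3(v,v,v)\big]+\e^4Q_2(w,w)+O(\e^4\hat\alpha\hat\sigma),
\end{equation}
and likewise for $G$. The bracket has Fourier support within $3\kappa$ of the odd multiples of $k_*$. The other two explicit terms have support within $2\kappa$ of the even multiples.

Only the bracket and the remainder enter the $A$-equation. By Lemma \ref{l:mult}(ii), the terms of the bracket without $w$ give $bA+c\rho A+O(\e\hat\alpha)$. The term with $w$ gives $\fm(\e D)(A,B)$ with $\fm(0,0)=d$. Write $\fm=d+k_1\fm_1+(k_1+k_2)\fm_2$ with smooth $\fm_j$. The $\fm_1$ term is $O(\e\hat\alpha\hat\sigma)$ and is put into $\cR_0$. We take $\cR_1=-i\e\,\fm_2(\e D)(A,B)$.

The bracket does not enter the $B$-equation. Hence
\[
\chi(D)(G+l^\flat(D)N)=\e^2[\chi(k_1+k_2)H](\e D)(A,\bar A)+O(\e^4\hat\sigma^2).
\]
By Lemma \ref{l:mult}(ii), the bilinear term equals $h\rho+\e\Re(gA\bar A_X)+O(\e^2(\hat\alpha^2+\|A_{XX}\|))$.
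\end{proof}

\begin{lemma}\label{l:data}
If $\|A_0\|_{s'+3}+\|B_0\|_{s'+3}\le R$ and $u=U^\e(A_0,B_0)$ at $t=0$, then at that time
\[
\|u\|_{s'}\le C\e,\qquad\|A^u-A_0\|_2+\|B^u-B_0\|_1\le C\e,\qquad\|z-\e^2z_2(A^u)\|_s\le C\e^3 .
\]
\end{lemma}

\begin{proof}
The first bound is immediate. For the others, apply Lemma \ref{l:mult}(ii) to each harmonic of \eqref{ansatz}. A harmonic near which the filter vanishes contributes $O(\e^4)$ to $\e A^u$ or $\e^2B^u$. Being band-limited, such terms obey the second bound. For the remaining harmonics use $lr=1$ and $\Pi_0(B_0+|A_0|^2\psi_0)=B_0$. Finally, $E_s(k_*+k)(r+ik\psi_1)=O(k^2)$, $E_s(0)=I-\Pi_0$ and $E_s(2k_*)=I$. So $z=\e^2z_2(A_0)+O(\e^3)$ in $C^s$, and we may replace $A_0$ by $A^u$.
\end{proof}

\section{Validity: modulated data}
Under \eqref{H}, let $\pi_0$ be the eigenprojection onto $\ker f$, possibly zero, and let $\pi'=I-\pi_0$. Let $p\in\Ran\pi'$ solve $fp=h$. If $(A,B)$ solves \eqref{pert}, then $W=B+p\rho$ solves
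\begin{equation}\label{W}
\begin{aligned}
W_T&=\La_0W+\cN_0+\p_X\cN_1+\p_X\cR_2+2p\,\Re\big(\bar A(\cR_0+\p_X\cR_1)\big),\\
\cN_0&=2p\,\Re\big((b+c\rho+dB)\rho-\bar A_X\,a(\e D)A_X\big),\\
\cN_1&=\Re(gA\bar A_X)-e_B(\e D)p\rho_X+2p\,\Re\big(\bar A\,a(\e D)A_X\big).
\end{aligned}
\end{equation}
The same identity holds with frozen operators. The factor $\e^{-1}$ now occurs only in $\La_0$.

\subsection{Uniform well-posedness}
Let $\cY^j=C^{j+1}\times C^j$. The following is a version of \cite[Theorem 4.1]{WZ1} for large, nonlocalized data.

\begin{lemma}\label{l:wp}
Assume \eqref{H}. Data of norm at most $R$ in $\cY^j$ generate a unique solution of \eqref{amp}, continuous and uniformly bounded in $\cY^j$, on a time interval independent of $\e$. If $|A|\le M$ on $[0,T_0]$, then the $\cY^j$ norm is at most $C(j,R,M,T_0)$ there.
\end{lemma}

\begin{proof}
In the variables $(A,W)$, the terms $(b+c\rho+dB)A$, $\cN_0$ and $\cN_1$ are polynomials in $A,A_X,W$ and their conjugates. They map $\cY^j$ to $C^j$ and are Lipschitz on bounded sets. By \eqref{semi}, the Duhamel integrals return to $\cY^j$ with kernel $CT^{-1/2}$, uniformly in $\e$. Contraction proves the first claim.

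For the second, let $x(T)=1+\sup_{T'\le T}\|W\|$. The forcing in the $A$-equation is $O(x)$. Duhamel's formula, started at time $\max\{0,T-1/x(T)\}$, gives $\|A_X(T)\|^2\le Cx(T)$. Then \eqref{W} gives $x\le C+CT^{-1/2}*x$, so the $\cY^0$ norm is bounded. Given this bound, the tame product estimate makes the nonlinear terms at most linear in the $\cY^j$ norm, and Gronwall's inequality applies again.
\end{proof}

\subsection{The approximation theorem}

\begin{theorem}\label{t:mod}
Assume \eqref{H}. For all $R,M,T_0>0$ there are $C,\e_0>0$ with the following property. Let $\e<\e_0$, and let $(A,B)$ solve \eqref{amp} on $[0,T_0]$, with $|A|\le M$ and with data $\|A_0\|_{s'+3}+\|B_0\|_{s'+3}\le R$. Then the solution of \eqref{pde} with data $U^\e(A_0,B_0)$ exists for $0\le t\le T_0/\e^2$, and
\[
\|u-U^\e(A,B)\|\le C\e^2,\qquad\|A^u-A\|_1+\|B^u-B\|\le C\e .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{l:wp}, $(A,B)$ is bounded in $\cY^2$. It solves \eqref{pert} with $\cR_0=(a-a(\e D))A_{XX}$, $\cR_1=0$ and $\cR_2=(e_B-e_B(\e D))B_X$. These are band-limited and $O(\e)$.

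Let $x_j$ be the $\cY^j$ norm of $(A^u-A,W^u-W)$. Consider the maximal interval on which $u$ exists, $x_1\le1$ and $\|u-U^\e\|\le\e$. There Hypothesis \ref{h3} and Lemma \ref{l:data} let us apply Proposition \ref{p:res} with $\hat\alpha=\hat\sigma=1$. So for $(A^u,B^u)$ too, $\cR_0+\p_X\cR_1$ and $\cR_2$ are band-limited and $O(\e)$.

By \eqref{semi} and \eqref{semi2}, the residuals contribute $O(\e)$ in $\cY^0$ and $O(\e\ell)$ in $\cY^1$ to the Duhamel formulas for $(A,W)$. The Lipschitz bounds in Lemma \ref{l:wp} hold also for the unfrozen nonlinearities. Hence
\[
x_j\le C\e\ell^j+CT^{-1/2}*x_j,\qquad j=0,1,
\]
and so $x_j\le C\e\ell^j$. Finally, $v=A^ue^{i\xi}r+c.c.+O(\e)$ and $\e^2w+z=O(\e^2)$, so $\|u-U^\e\|\le C\e^2$. For small $\e$ this improves both defining bounds. By Hypothesis \ref{h3}, the interval is all of $[0,T_0]$.
\end{proof}

\begin{remark}\label{r:norm}
For $\det f\ne0$ the normalization of $e_B$ and $g$ is immaterial. Let $(A,B)$ be bounded in $\cY^3$ and solve \eqref{amp} with coefficients $e',g'$, where $g'$ is arbitrary and $\pi_je'\pi_j=\pi_je_B\pi_j$ for all $j$. Choose $J$ and $g_1$ with $e_B=e'+Jf-fJ$ and $g=g'+2Jh-fg_1$. Then $(A,\,B+\e JB_X+\e\Re(g_1A\bar A_X))$ solves our system up to $O(\e)$ in $\cY^0$, and the proof applies to it unchanged. This covers the diffusion matrix of \cite{WZ1}, which need not commute with $f$.
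\end{remark}

\subsection{Necessity of hyperbolicity}

\begin{theorem}\label{t:nec}
Suppose \eqref{H} fails. Then there are arbitrarily small $A_0,B_0\in C_c^\infty$ such that, for every $M$ and all small $\e$, the solution with data $U^\e(A_0,B_0)$ cannot satisfy
\[
\|u-\e(Ae^{i\xi}r+c.c.)\|\le\e^{7/4},\qquad 0\le t\le\e^{-4/3},
\]
for any function $A(X,T)$ with $|A|\le M$ and $|A_X|\le\e^{-1/4}$.
\end{theorem}

\begin{proof}
Since $\cF$ has real eigenvalues, there are $\nu_0\in\R$ and real row vectors $\zeta_1\ne0$, $\zeta_2$ with $\zeta_1\cF=\nu_0\zeta_1$ and $\zeta_2\cF=\nu_0\zeta_2+\zeta_1$. Choose the data so that $\zeta_1(B_0,|A_0|^2)\not\equiv0$. Then choose $\phi\in C_c^\infty$ with $\int\zeta_1(B_0,|A_0|^2)\phi'\,dX=1$.

Suppose the estimate holds. Filtering it gives $\|A^u\|\lesssim1$ and $\|A^u_X\|+\|B^u\|\lesssim\e^{-1/4}$, hence $\|A^u_{XX}\|\lesssim\e^{-5/4}$. Apply Proposition \ref{p:res} with $\hat\alpha=\hat\sigma=\e^{-1/4}$. It shows that $y=(B^u,|A^u|^2)$ solves
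\[
y_T=\e^{-1}\cF y_X+\cE_0+\p_X\cE_1+\p_X^2\cE_2,\qquad\cE_j=O(\e^{-1/2}).
\]
Put $y_1=\int\zeta_1y\,\phi'(X+\nu_0T/\e)\,dX$ and $y_2=\int\zeta_2y\,\phi(X+\nu_0T/\e)\,dX$. Then
\[
y_1'=O(\e^{-1/2}),\qquad y_2'=-\e^{-1}y_1+O(\e^{-1/2}),\qquad y_1(0)=1+O(\e).
\]
At $T=\e^{2/3}$ this gives $y_2=-\e^{-1/3}(1+o(1))$, which contradicts $\|y\|\lesssim\e^{-1/4}$.
\end{proof}

\section{Validity: general data}
Throughout this section we assume \eqref{H}.

\begin{theorem}\label{t:all}
Let $u_0$ satisfy \eqref{data}, and let $(A,B)$ solve \eqref{amp} with data $(A^u,B^u)|_{T=0}$.

(i) For every $R$ there are $M,T_0>0$ such that, for small $\e$, $(A,B)$ exists on $[0,T_0]$ with $|A|\le M$.

(ii) For all $R,M,T_0$ there are $C,\e_0>0$ with the following property. If $\e<\e_0$ and $(A,B)$ exists on $[0,T_0]$ with $|A|\le M$, then $u$ exists for $0\le t\le T_0/\e^2$ and satisfies \eqref{error}. Here $\gamma=1$ if $\det f\ne0$ or $h=0$, and $\gamma=2$ otherwise. Moreover,
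\begin{equation}\label{Berr}
\|B^u-B\|\le C(\e/T)^{1/2},\qquad 2\e\le T\le T_0 .
\end{equation}
\end{theorem}

We use the weights $\alpha$, $\sigma=\alpha+|h|\ell$ and $\varpi=\alpha^2+\ell\sigma$. On $[0,T_0]$ they satisfy $1\lesssim\alpha\le\sigma\lesssim1/\e$, $\sigma^2\lesssim\varpi$ and $\e\varpi\lesssim\sigma$. Splitting integrals at $T/2$ gives
\begin{equation}\label{conv}
\begin{gathered}
T^{-1/2}*\alpha\lesssim1,\qquad 1*(\alpha\sigma)+T^{-1/2}*\sigma\lesssim\ell,\qquad1*\varpi\lesssim\ell+|h|\ell^2,\\
T^{-1/2}*\varpi+(T^{-1/2}\alpha)*\sigma\lesssim\ell\sigma .
\end{gathered}
\end{equation}

\subsection{Reduction to a nonsingular system}
Consider amplitude data with
\begin{equation}\label{adata}
\|A_0\|+\e\|A_0'\|+\e\|B_0\|+\sup_{|I|\le1}\Big|\int_IB_0\,dX\Big|\le R .
\end{equation}
The filtered data in Theorem \ref{t:all} satisfy this with $CR$ in place of $R$, because $l_0(D)=\Pi_0+\p_xl^\flat(D)$. Subtracting averages over unit intervals, we can write $B_0=B_1+\p_XB_2$ with $B_1,B_2=O(R)$. So \eqref{semi} gives
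\begin{equation}\label{B0}
\|e^{T\La_0}B_0\|\lesssim\alpha,\qquad\|(e^{T\La_0}-e^{T\La_0^\circ})B_0\|\lesssim\e\alpha^2 .
\end{equation}

Let $T_1\le T_0$. Call $(A,B)\in C([0,T_1];\cY^0)$ \emph{admissible} if its data satisfy \eqref{adata}, it solves \eqref{pert} with frozen or unfrozen operators, and
\begin{gather}
\|A\|\le M,\qquad\|A_X\|\le K\alpha,\qquad\|B\|\le K\sigma,\label{boot}\\
\|\cR_0\|\le C_K\e\alpha\sigma,\qquad\|\cR_1\|+\e\|\p_X\cR_1\|\le C_K\e\sigma,\qquad\|\cR_2\|\le C_K\e\varpi.\label{res}
\end{gather}
In the next two lemmas, $C$ may depend on $R,M,T_0$ but not on $K$, while $C_K$ and $O_K$ may also depend on $K$. We take $\e$ small depending on all of these.

Define, in terms of the data alone,
\[
\beta=\e\int_{|y|\le1/(2\e)}\pi'B_0(X+y)\,dy,\qquad\Gamma=-\e\int_{|y|\le1/(2\e)}\int_X^{X+y}\pi'B_0\,dX'\,dy .
\]
Then $\Gamma_X=\pi'B_0-\beta$ and $\|\beta\|+\e\|\Gamma\|\lesssim R$. Put $\Psi_\circ=\e f^{-1}\Gamma$, with the inverse taken on $\Ran\pi'$. Also put $Z_\circ=e^{-d\Psi_\circ}A_0$ and $\tilde c=c-dp$. Note that $\|\Psi_\circ\|+\|Z_\circ\|+\e\|Z_\circ'\|\le C_R$, where $C_R$ is independent of $M$ and $K$.

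\begin{lemma}\label{l:gauge}
For an admissible pair there is a function $\Psi$ with
\begin{equation}\label{Psi}
\Psi=\Psi_\circ+\int_0^T(\pi'B+p\rho)\,dT'+O_K(\e\ell),\qquad\|\Psi\|\le C,\qquad\|\Psi_X\|\le C_K\e\sigma,
\end{equation}
such that $Z=e^{-d\Psi}A$, $\Psi$ and $Y=\pi_0B$ satisfy
\begin{equation}\label{red}
\begin{aligned}
Z&=e^{T\La_1^\circ}Z_\circ+\cI_1^\circ\big((b+\tilde c\rho+dY)Z\big)+\cE_1,\qquad\rho=|e^{d\Psi}Z|^2,\\
\Psi&=e^{T\La_0^\circ}\Psi_\circ+\cI_0^\circ(\beta+p\rho)+\cE_2,\\
Y&=e^{T\La_0^\circ}\pi_0B_0+\cI_0^\circ\p_X\Re\big(\pi_0g\,|e^{d\Psi}|^2Z\bar Z_X\big)+\cE_3,
\end{aligned}
\end{equation}
where
\[
\|\cE_1\|+\|\cE_2\|\le C_R\e\alpha+C_K\e\ell,\qquad\|\p_X\cE_1\|+\|\cE_3\|\le C_R\e\alpha^2+C_K\e\ell\sigma .
\]
For frozen operators the terms with $C_R$ may be omitted.
\end{lemma}

\begin{proof}
\emph{The potential.} On $\Ran\pi'$ we have $\La_0=\e^{-1}\p_XF$, where $F=F(\e D)$ and $F(k)=f+ike_B(k)$. The eigenvalues of $F(k)$ have the form $f_j+ik\zeta$ with $f_j\ne0$ real and $\Re\zeta>0$. So $F(k)^{-1}$ exists, and it belongs to $H^1$. Thus $F^{-1}$ and $\e\p_XF^{-1}=e_B(\e D)^{-1}(I-fF^{-1})$ are uniformly bounded on $L^\infty$. Also $\|(F^{-1}-f^{-1})\phi\|\le C\e\|\phi_X\|$.

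The $\pi'$ part of the $B$-equation reads $\pi'B_T=\La_0(\pi'B+q)$, where
\[
q=F^{-1}\big(h\rho+\e\pi'(\Re(gA\bar A_X)+\cR_2)\big)=p\rho+O_K(\e\sigma).
\]
Define $\Psi=\e F^{-1}\Gamma+\int_0^T(\pi'B+q)\,dT'$. Then $\Psi(0)=\Psi_\circ+O(\e)$ and $\La_0\Psi=\pi'B-\beta$. Consequently
\begin{equation}\label{Psieq}
\Psi_T=\La_0\Psi+\beta+q,\qquad\Psi_X=\e F^{-1}(\pi'B-\beta).
\end{equation}
The first identity gives $\|\Psi\|\le C$. The second gives $\|\Psi_X\|+\e\|\Psi_{XX}\|\le C_K\e\sigma$. This proves \eqref{Psi}.

\emph{The gauge.} Put $\eta=e^{-d\Psi}$, so that $\|\eta_X\|+\e\|\eta_{XX}\|\le C_K\e\sigma$. Writing $\La_1=\p_Xa(\e D)\p_X$, we find
\begin{align*}
Z_T&=\La_1Z+(b+\tilde c\rho+dY)Z+\cR_0'+\p_X\cR_1',\\
\cR_0'&=\eta\cR_0-\eta_X\cR_1-\eta_X\,a(\e D)A_X-d(q-p\rho)Z,\\
\cR_1'&=\eta\cR_1+[\eta,a(\e D)]A_X-a(\e D)(\eta_XA).
\end{align*}
The commutator has kernel $\e^{-1}\phi((X-X')/\e)(\eta(X)-\eta(X'))$ with $\phi$ a Schwartz function. Hence both it and its composition with $\e\p_X$ have norm $O(\e\|\eta_X\|)$. Since $\e\|A_X\|\le K$, the terms $\cR_0',\cR_1'$ obey the bounds \eqref{res} for $\cR_0,\cR_1$. By \eqref{semi}, \eqref{semi2} and \eqref{conv}, the function $\cI_1(\cR_0'+\p_X\cR_1')$ is $O_K(\e\ell)$, and its derivative is $O_K(\e\ell\sigma)$.

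Next, $\pi_0h=0$ and $A\bar A_X=|e^{d\Psi}|^2Z\bar Z_X+O_K(\e\sigma)$. The resulting error in the flux of $Y$, including $\cR_2$, contributes $O_K(\e T^{-1/2}*\varpi)=O_K(\e\ell\sigma)$.

\emph{Freezing.} It remains to replace $Z(0),\Psi(0)$ by $Z_\circ,\Psi_\circ$, which differ from them by $O(\e)$, and to freeze the semigroups. By \eqref{semi} and \eqref{B0}, freezing the data terms produces the errors with $C_R$. The Duhamel integrands are $O_K(\sigma)$. Freezing there costs $\e\,\alpha*\sigma\lesssim\e\ell$ without a derivative, and $\e\,\alpha^2*\sigma\lesssim\e\ell\sigma$ with one.
\end{proof}

\begin{lemma}\label{l:comp}
(i) An admissible pair satisfies $\|A_X\|+\|Z_X\|+\|Y\|\le C\alpha$ and $\|B\|\le C\sigma$.

(ii) Let $\delta$ denote differences between two admissible pairs with the same data. Then
\[
\|\delta A\|\le C_K\e(\alpha+\ell^\gamma),\qquad\alpha\|\delta A\|+\|\delta A_X\|\le C_K\e\varpi .
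\]
\end{lemma}

\begin{proof}
(i) For small $\e$ we have $C_K\e\ell\sigma\le\alpha$. So by \eqref{red}, $x=\|Z_X\|+\|Y\|$ satisfies $x\le C\alpha+CT^{-1/2}*x$. Hence $x\le C\alpha$, and $\|A_X\|\le C\alpha$ by \eqref{Psi}. In \eqref{W} we now have $\|\cN_1\|\le C\alpha$ and $\|\cN_0\|\le C|h|(\alpha^2+\|W\|)$. After writing $\bar A\p_X\cR_1=\p_X(\bar A\cR_1)-\bar A_X\cR_1$, the residuals contribute $O_K(\e\ell\sigma)$. With \eqref{B0} this gives
\[
\|W\|\le C\alpha+C|h|\ell+C\int_0^T\|W\|\,dT',
\]
and so $\|B\|\le C\sigma$.

(ii) Let $x_0=\|\delta Z\|+\|\delta\Psi\|$ and $x=\alpha x_0+\|\delta Z_X\|+\|\delta Y\|$. By (i), the differences of the nonlinear terms in \eqref{red} are $O(x)$. Since $\alpha(T)\le(T-T')^{-1/2}$, we obtain
\[
x_0\le C_K\e(\alpha+\ell)+C\,1*x,\qquad x\le C_K\e\varpi+CT^{-1/2}*x .
\]
By \eqref{conv}, $x\le C_K\e\varpi$ and $x_0\le C_K\e(\alpha+\ell+|h|\ell^2)$. If $\det f\ne0$, then $Y=0$, and the first inequality holds with $1*x_0$ in place of $1*x$. This gives $x_0\le C_K\e(\alpha+\ell)$. Now use $A=e^{d\Psi}Z$ and $\|\Psi_X\|\le C_K\e\sigma$.
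\end{proof}

By (i) and continuity, a solution of \eqref{amp} with data \eqref{adata} is admissible, with $K=K(R,M,T_0)$, for as long as $|A|\le M$ and $T\le T_0$. By Lemma \ref{l:wp}, it can be continued while this holds.

\subsection{Proof of Theorem \ref{t:all}}
(i) Take $T_0\le1$. While $|A|\le M$, system \eqref{red} and Lemma \ref{l:comp}(i) give
\[
\|Z\|+\|\Psi\|\le C_R+C\sqrt T+C_K\e\ell .
\]
Choose $M=2(C_R+1)e^{|d|(C_R+1)}$, and then choose $T_0$ and $\e$ so small that the right side is at most $C_R+1$. Then $|A|\le M/2$, and the claim follows by continuity.

(ii) Fix $M'$ large depending on $R,M$, and then $K$ large. Consider the maximal interval on which $u$ exists, $\|u\|\le M'\e$, $\|A^u_X\|\le K\alpha$ and $\|B^u\|\le K\sigma$. Proposition \ref{p:res} applies there with $(\hat\alpha,\hat\sigma)=(\alpha,\sigma)$. Its condition at $t=0$ is automatic, since $\e^3\alpha(0)^2=\e$. The forcing $A^u_T-\La_1A^u$ is band-limited and $O_K(\sigma)$, so
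\begin{equation}\label{Axx}
\|A^u_{XX}\|\le C\alpha^2+C_K\,\alpha^2*\sigma\le C_K\varpi .
\end{equation}
Thus $(A^u,B^u)$ is admissible, with $CM'$ in place of $M$. Lemma \ref{l:comp}(i) improves the two bounds involving $K$. Part (ii) of that lemma gives
\[
\|u-\e(Ae^{i\xi}r+c.c.)\|\lesssim\e\|A^u-A\|+\e^2(\|A^u_X\|+\|B^u\|)+\|z\|\le C_K\e^2(\alpha+\ell^\gamma).
\]
This is \eqref{error}, because $\e^2\alpha=\e(1+t)^{-1/2}$.

For $t\ge\e^{-1/2}$ it follows that $\|u\|\le(2|r|M+1)\e$. For $t\le\e^{-1/2}$, note that $e^{tL}:C^{j_0}\to C^0$ is uniformly bounded, by the filter decomposition and Lemma \ref{l:semi}. So $\|u\|\le C_0R\e+C_{M'}\e^2t\le(C_0R+1)\e$, where $C_0$ depends only on $L$. Hence the bound involving $M'$ also improves, and the interval is all of $[0,T_0]$.

It remains to prove \eqref{Berr}. We use \eqref{pert} up to time $\e$ and \eqref{W} afterwards. For $T\ge2\e$, both pairs satisfy
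\begin{align*}
W(T)={}&e^{T\La_0^\circ}B_0+e^{(T-\e)\La_0^\circ}p\rho(\e)+\int_0^\e e^{(T-T')\La_0^\circ}\p_X\big(\e^{-1}h\rho+O(\sigma)\big)\,dT'\\
&+\int_\e^Te^{(T-T')\La_0^\circ}(\cN_0+\p_X\cN_1)\,dT'+O(\e\varpi).
\end{align*}
The last term collects the residuals on $[\e,T]$ and the errors from freezing the semigroup. Subtract the two formulas and use Lemma \ref{l:comp}(ii). The first line contributes
\[
O\Big(\e^{1/2}+T^{-1/2}\int_0^\e(\alpha+\ell^2)\,dT'\Big)=O\big((\e/T)^{1/2}\big).
\]
Using also \eqref{Axx}, we have $\|\delta\cN_1\|\lesssim\e\varpi$ and $\|\delta\cN_0\|\lesssim\|\delta B\|+\e\sigma\varpi$. Moreover $\int_\e^T\e\sigma\varpi\,dT'+\int_\e^{2\e}\sigma\,dT'\lesssim\e^{1/2}$. Altogether,
\[
\|\delta B(T)\|\lesssim(\e/T)^{1/2}+\int_{2\e}^T\|\delta B\|\,dT',
\]
and Gronwall's inequality finishes the proof.\qed

\subsection{Sharpness of the logarithm}

\begin{proposition}\label{p:log}
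Suppose $h\ne0$. There are $R,c_0>0$, data satisfying \eqref{data}, and a fixed time $T>0$ in the interval of Theorem \ref{t:all}(i), such that at $t=T/\e^2$ and for all small $\e$,
\[
\|B^u\|\ge c_0\ell,\qquad\|u-\e(Ae^{i\xi}r+c.c.)\|\ge c_0\e^2\ell .
\]
\end{proposition}

\begin{proof}
Choose an eigenvalue $f_j\ne0$ with $\pi_jp\ne0$, and let $X_T=-f_jT/\e$ be its characteristic. Put
\[
\Phi(X)=\exp\Big(2i\,|f_j/\e|^{1/2}\max\{|X|,\e^{-1/2}\}^{1/2}\Big),
\]
and take $u_0=\e\chi(D-k_*)r_1(D)(\Phi(\e x)e^{ik_*x})+c.c.$ The Fourier support of $u_0$ is compact and avoids $0$, so \eqref{data} holds. The filtered data are $(\chi^2(\e D)\Phi,0)$.

Let $\Theta=\p_Xe^{T\La_1^\circ}\Phi$. The symbol $(1-\chi^2)/k$ lies in $H^1$, and the forcing of $A^u$ is $O(\sigma)$. So \eqref{semi} and \eqref{Axx} give, for $T\ge\e^2$,
\[
A^u_X=\Theta+O(\e/T+1+\sqrt T\ell),\qquad a(\e D)A^u_X=aA^u_X+O(\e\varpi).
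\]
Both $A^u_X$ and $\Theta$ are $O(T^{-1/2})$. Insert this in \eqref{W}, use Lemma \ref{l:comp}(i), and freeze the semigroup. For fixed $T$ we obtain
\begin{equation}\label{Wlog}
\pi_jW^u(X_T,T)=-2\Re a\int_{\e^2}^T\big(e^{(T-T')e_B\p_X^2}\pi_jp\,|\Theta(T')|^2\big)(X_{T'})\,dT'+O(T\ell)+O_T(1),
\end{equation}
where the constant in $O(T\ell)$ is independent of $T$.

Since $\|\Phi'\|^2\lesssim\e^{-1/2}$, times $T'\le T_\e:=2\e^{1/2}/|f_j|$ contribute $O(1)$. Let $T'\ge T_\e$. Within distance $2\e^{-1/4}$ of $X_{T'}$, the phase of $\Phi$ has derivative $\pm T'^{-1/2}(1+O(\e^{1/4}))$. If $\mathcal G$ is the kernel of $e^{a\p_X^2}$, then
\[
\sqrt{T'}\,\Theta(X,T')=\int\mathcal G'(y)\Phi(X-\sqrt{T'}y)\,dy .
\]
Hence $T'|\Theta|^2$ is bounded, and it tends to $e^{-2\Re a}$ uniformly for $T_\e\le T'\le T$ and $|X-X_{T'}|\le\e^{-1/4}$. The kernel in \eqref{Wlog} has integral $I$, and its $L^1$ norm outside $[-\e^{-1/4},\e^{-1/4}]$ tends to zero. Since $\int_{T_\e}^TdT'/T'=\ell/2+O_T(1)$, we get
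\[
\pi_jW^u(X_T,T)=-\ell\big(\Re a\;e^{-2\Re a}\,\pi_jp+O(T)+o(1)\big).
\]
For small fixed $T$ this proves the first bound. The second follows because $\chi(D)l_0(D)$ maps $\e(Ae^{i\xi}r+c.c.)$ to $O(\e^2\|A_X\|)=O_T(\e^2)$.
\end{proof}

\section{The Darcy limit}
Assume \eqref{H} and $\det f\ne0$, so that $p=f^{-1}h$. Let $\fA$ be the algebra of sums of an almost periodic function and a continuous function vanishing at infinity. Let $\langle\cdot\rangle$ be the mean value on $\fA$. For $\beta_0\in V$, the Darcy model is
\begin{equation}\label{darcy}
A_T=aA_{XX}+(b+c|A|^2+dB)A,\qquad B=\beta_0-f^{-1}h\big(|A|^2-\langle|A|^2\rangle\big).
\end{equation}
It is locally well-posed in $\fA$ by contraction. It contains both the periodic and the localized reductions of \cite[\S4.2]{WZ1}.

\begin{theorem}\label{t:darcy}
Let $(A^D,B^D)$ solve \eqref{darcy}, with $A^D\in C([0,T_0];\fA)$. Let $(A^\e,B^\e)$ solve \eqref{amp} with data in $\cY^0$ satisfying \eqref{adata} for a fixed $R$, and suppose that
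\[
\|A^\e_0-A^D(0)\|+\e\sup_{|I|\le1/\e}\Big|\int_I(B^\e_0-\beta_0)\,dX\Big|\to0\quad\text{as }\e\to0 .
\]

(i) For small $\e$ the solution exists on $[0,T_0]$, and
\begin{equation}\label{dconv}
\sup_{T\le T_0}\Big(\|A^\e-A^D\|+\Big\|\int_0^T(B^\e-B^D)\,dT'\Big\|\Big)\to0 .
\end{equation}

(ii) Suppose in addition that the data are independent of $\e$, that $B_0-\beta_0$ has a bounded primitive, and that $|A^D|^2-\langle|A^D|^2\rangle=\phi_X$ with $\phi,\phi_T$ bounded. Then the left side of \eqref{dconv} is $O(\e)$.
\end{theorem}

\begin{proof}
(i) Let $M=1+\sup|A^D|$. While $|A^\e|\le M$, Lemma \ref{l:gauge} applies with $Y=0$ and $\cE_1,\cE_2=O(\e\ell)$. The assumptions give $\beta\to\beta_0$, $\Psi_\circ\to0$ and $Z_\circ\to A^D(0)$, uniformly. Put
\[
\rho^D=|A^D|^2,\qquad\Psi^D=\int_0^T(\beta_0+p\langle\rho^D\rangle)\,dT',\qquad Z^D=e^{-d\Psi^D}A^D .
\]
These satisfy the first two equations of \eqref{red} with the limiting data, with $\cE_1=0$ and $\cE_2=-\cI_0^\circ p(\rho^D-\langle\rho^D\rangle)$.

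Every element of $\fA$ with mean zero is a uniform limit of derivatives of $C^1$ functions. So $\rho^D-\langle\rho^D\rangle$ is a uniform limit of functions that are piecewise constant in $T$ and of the form $\phi_X$, $\phi\in C^1$, on each piece. Since $\p_X=\e\La_0^\circ F^{-1}$,
\[
\int_{T_1}^{T_2}e^{(T-T')\La_0^\circ}p\phi_X\,dT'=\e\big(e^{(T-T_1)\La_0^\circ}-e^{(T-T_2)\La_0^\circ}\big)F^{-1}p\phi=O(\e\|\phi\|).
\]
Hence this $\cE_2$ tends to zero uniformly. Gronwall's inequality gives $(Z,\Psi)-(Z^D,\Psi^D)\to0$ uniformly. In particular $|A^\e|<M$ persists up to $T_0$. Now \eqref{dconv} follows from \eqref{Psi}.

(ii) By Lemma \ref{l:wp}, $(A^\e,B^\e)$ is now bounded in $\cY^0$. In the proof of Lemma \ref{l:gauge}, the terms $q-p\rho$, $\Psi_X$, $\cR_0'$ and $\cR_1'$ are then $O(\e)$. So are the errors in \eqref{Psi} and \eqref{red}, and so are $\beta-\beta_0$ and $\Psi_\circ$. Integration by parts in $T'$ gives $\cI_0^\circ p\phi_X=O(\e)$, and we conclude as before.
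\end{proof}

\begin{remark}
Part (i) applies to any fixed $A_0\in\fA\cap C^1$ and $B_0\in\fA$, with $\beta_0=\langle B_0\rangle$. It also applies to the $H^1\times H^1$ data of \cite[Question 3]{WZ1}. Those solutions are bounded in $H^1\times H^1$, uniformly in $\e$, on a fixed time interval \cite[Theorem 4.1 and its proof]{WZ1}. Their values at $T=\e^2$ therefore satisfy our assumptions with $\beta_0=0$.

Part (ii) applies to smooth periodic data, and to smooth data with $A_0\in H^1$ and $B_0\in L^1$. For these, Theorem \ref{t:mod} gives $u=\e(A^De^{i\xi}r+c.c.)+O(\e^2)$ for $t\le T_0/\e^2$. This extends the estimate of \cite{HSZ} to $d\ne0$ and to unprepared mean modes.
\end{remark}

\end{document}
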